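\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
  \newtheorem{thm}{Theorem}[section]
  \newtheorem{lem}[thm]{Lemma}
  \newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
  \newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
  \newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\ba{{\mathbf a}}
\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\Sq{{\mathbf{Sq}}}
\def\cD{{\mathbf D}}
\def\cA{{\mathbf A}}
\def\bT{{\mathbf T}}
\def\cP{{\mathcal P}}
\def\cmpl{{\mathsf c}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\Id{\operatorname{Id}}

\begin{document}
\title[Yanagawa's Duality Relation]
{Degreewise Tensor Product of Squarefree Modules and Yanagawa's Duality Relation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Squarefree module, Alexander duality, Serre functor, Verdier duality}
\subjclass[2020]{Primary 13D09; Secondary 13F55, 16E35}

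\begin{abstract}
Let $\Sq$ be the category of squarefree modules over $k[x_1,\ldots,x_n]$.
Yanagawa proved that the canonical duality $\cD$ and the Alexander duality
$\cA$ of $D^b(\Sq)$ satisfy $(\cD\circ\cA)^3\cong\bT^{2n}$, where $\bT$ is
the translation. We give a short proof using the degreewise tensor product
of squarefree modules. This product commutes with $\cA$, and $\cD$ is the
duality adjoint to it. Together with Serre duality, these two facts give the
relation by Yoneda's lemma.
\end{abstract}
\maketitle

\section{Introduction}
Squarefree modules over a polynomial ring $S=k[x_1,\ldots,x_n]$ were
introduced by Yanagawa \cite{Y1}. They form an abelian category $\Sq$ which
contains the Stanley-Reisner rings and the canonical module $\omega$. Its
bounded derived category carries the canonical duality
$\cD={\mathbb R}\Hom_S(-,\omega)[n]$ and the Alexander duality $\cA$ of
Miller \cite{Mil} and R\"omer \cite{Ro}. In \cite[Theorem~3.10]{Y2}, Yanagawa
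found the natural equivalence
$$\cD\circ\cA\circ\cD\circ\cA\circ\cD\circ\cA\cong\bT^{2n},$$
where $\bT$ is the translation functor.

His proof writes out complexes representing $\cD\circ\cA\circ\cD$ and
$\cA\circ\cD\circ\cA$, and matches their differentials by an explicit system
of signs. Brun and Fl{\o}ystad \cite{BF} extended the relation to positively
$\mathbf t$-determined modules by factoring $\cA\circ\cD$ into functors
acting on one variable each. They also identified $\cA\circ\cD$, up to
translation, with the derived Nakayama functor of an incidence algebra. With
this identification, the relation says that the incidence algebra of the
Boolean lattice is fractionally Calabi-Yau, and there are two further ways to
obtain it. One can start from the quiver $A_2$ \cite{MY} and take tensor
powers of bimodule complexes \cite[Proposition~1.4]{HI}. Or one can compute
the orbit of each indecomposable projective, as in \cite[Example~3.11]{Y2},
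and apply Rognerud's theorem \cite[Theorem~1.2]{Rog}, which passes from
objects to functors through the automorphisms of the incidence algebra.

In this note we deduce the relation from Yoneda's lemma. The tool is the
product $(M\odot N)_\ba=M_\ba\otimes_kN_\ba$. It commutes with $\cA$ because
a tensor product of dual spaces is the dual of the tensor product. It is
adjoint to $\cD$ because $F\supset[n]\setminus G$ means $F\cup G=[n]$ for
subsets $F,G$ of $[n]=\{1,\ldots,n\}$. These facts move the two dualities
onto the single module $\omega$, where we only need $\cA\omega\cong k$ and
$\cD k\cong k$. Thus we follow no orbit and write down no differential, and
we need no bimodule complexes, no reduction to $n=1$, and no separate
argument for the naturality of the final isomorphism.

Section~2 recalls the definitions, and Section~3 contains the proof. Beyond
basic homological algebra, it uses only the Koszul resolution of $k$. In
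Section~4 we interpret the argument and give the sources of its ingredients.

\section{Preliminaries}
Let $k$ be any field, and give $S=k[x_1,\ldots,x_n]$ its $\ZZ^n$-grading.
We identify $F\subset[n]$ with its indicator vector, and put
$F^\cmpl=[n]\setminus F$ and $x^F=\prod_{i\in F}x_i$. We regard the free
module $S(-F)$ as the ideal $(x^F)$ of $S$. In particular
$\omega=S(-[n])=(x_1\cdots x_n)$. The module $S/(x_1,\ldots,x_n)$ is
denoted by $k$, and the dual of a vector space $V$ by $V^*$.

\begin{dfn}[\cite{Y1}]
An $\NN^n$-graded $S$-module $M$ with finite dimensional components is
{\it squarefree} if multiplication by $x_i$ maps $M_\ba$ bijectively onto the
next component in direction $i$ whenever $a_i>0$. These modules and their
degree preserving homomorphisms form the category $\Sq$.
\end{dfn}

Multiplication by a monomial identifies $M_\ba$ with $M_F$, where $F$ is the
support of $\ba$. So an object of $\Sq$ amounts to a commutative diagram of
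finite dimensional vector spaces $M_F$, $F\subset[n]$, with maps
$x^{G\setminus F}:M_F\to M_G$ for $F\subset G$. Morphisms are maps of
diagrams, and exactness is checked at each $F$. The diagram of $S(-F)$ has
$k$ at the sets containing $F$, with identity maps, and $0$ elsewhere. The
diagrams of $\omega$ and $k$ are concentrated at $[n]$ and $\emptyset$
respectively.

We write $\Hom$ for morphisms in $\Sq$ or $D^b(\Sq)$, and $\Hom_S$ for the
graded module of all $S$-linear maps. Since $\Hom(S(-F),M)=M_F$, the module
$S(-F)$ is projective in $\Sq$. Moreover, $\Hom(S(-G),S(-F))$ is spanned by
the inclusion of ideals if $F\subset G$, and is zero otherwise. Let $\cP$ be
the category of finite direct sums of the $S(-F)$. To define a natural
isomorphism of $k$-linear functors on $\cP$, it is therefore enough to define
it on the ideals $S(-F)$, compatibly with their inclusions.

If $M_F=0$ for $|F|<r$, then the kernel of the surjection
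$\bigoplus_FM_F\otimes_kS(-F)\to M$ vanishes at all $F$ with $|F|\leq r$.
Hence every $M\in\Sq$ has a finite resolution by objects of $\cP$, and
$D^b(\Sq)$ is equivalent to the homotopy category $K^b(\cP)$. For
$X\in K^b(\cP)$ and any bounded complex $Y$ in $\Sq$, we have
$\Hom(X,Y[i])=H^i\Hom^\bullet(X,Y)$, where $\Hom^\bullet$ is the total
complex of degree preserving maps.

\begin{dfn}[\cite{Mil,Ro,Y2}]
The {\it Alexander dual} $\cA M$ of $M\in\Sq$ is the diagram
$(\cA M)_F=(M_{F^\cmpl})^*$ with the transposed maps. This exact functor is
applied termwise to complexes. For $P\in\cP$, put $P^\vee=\Hom_S(P,\omega)$.
For $X\in K^b(\cP)\cong D^b(\Sq)$, put $\cD X=X^\vee[n]$.
\end{dfn}

We have $S(-F)^\vee=(\omega:x^F)=S(-F^\cmpl)$, and $(-)^\vee$ takes
inclusions to inclusions. So $(-)^\vee$ is a duality of $\cP$. Thus $\cA$ and
$\cD$ are contravariant functors from $D^b(\Sq)$ to itself, they turn $[i]$
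into $[-i]$, and $\cA^2\cong\cD^2\cong\Id$. The Koszul complex shows that
$\Ext^i_S(k,\omega)$ is $k$ for $i=n$ and zero otherwise. Hence
\begin{equation}\label{values}
\cA\omega\cong k\qquad\text{and}\qquad\cD k\cong k.
\end{equation}

\begin{rem}
In \cite{Y2}, $\cD X$ is defined as the $\NN^n$-graded part of
$\Hom^\bullet_S(X,I)$, where $I$ is the minimal graded injective resolution
of $\omega[n]$. This is the same functor. Indeed, for a resolution $P\to X$
with $P\in K^b(\cP)$, the maps
$$\Hom^\bullet_S(X,I)\longrightarrow\Hom^\bullet_S(P,I)
\longleftarrow\Hom^\bullet_S(P,\omega[n])$$
are quasi-isomorphisms. Taking $\NN^n$-graded parts is exact and does not
change the last complex.
\end{rem}

\section{The Degreewise Tensor Product and the Two Dualities}
\begin{dfn}
For $M,N\in\Sq$, let $M\odot N\in\Sq$ be the diagram
$(M\odot N)_F=M_F\otimes_kN_F$, whose maps are the tensor products of those
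of $M$ and $N$.
\end{dfn}

The product $\odot$ is exact in each variable. Passing to total complexes, we
get a bifunctor on $D^b(\Sq)$ which commutes with translations.

\begin{lem}\label{key}
There are isomorphisms, natural in $X,Y\in D^b(\Sq)$, as follows.
\begin{itemize}
\item[(a)] $\cA X\odot\cA Y\cong\cA(X\odot Y)$.
\item[(b)] $\Hom(X,\cD Y)\cong\Hom(X\odot Y,\omega[n])$.
\item[(c)] $\Hom(X,Y)^*\cong\Hom(\cD\cA Y,X[n])$.
\end{itemize}
\end{lem}

\begin{proof}
For (a), apply the canonical isomorphism $V^*\otimes_kW^*\cong(V\otimes_kW)^*$
to the complexes $V=X_{F^\cmpl}$ and $W=Y_{F^\cmpl}$, for each $F$.

For (b) and (c), we first show that, naturally in $P,Q\in\cP$,
\begin{align}
\Hom(P,Q^\vee)&\cong\Hom(P\odot Q,\omega),\label{first}\\
\Hom(P,Q)^*&\cong\Hom(P^\vee,\cA Q).\label{second}
\end{align}
Let $P=S(-F)$ and $Q=S(-G)$. Then $P\odot Q=S(-(F\cup G))$, and $\odot$
takes inclusions to inclusions. Each side of \eqref{first} is spanned by an
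inclusion if $F\cup G=[n]$, and is zero otherwise. Match the two inclusions.
This is natural, since composites of inclusions are inclusions. The left side
of \eqref{second} is $(Q_F)^*$, and the right side is
$(\cA Q)_{F^\cmpl}=(Q_F)^*$. This identification is natural in $Q$. It is
natural in $P$, since an inclusion $S(-F')\subset S(-F)$ induces the
transpose of $Q_F\to Q_{F'}$ on both sides.

Now let $X,Y\in K^b(\cP)$. Applied termwise, \eqref{first} and \eqref{second}
are isomorphisms of double complexes. They give isomorphisms of total
complexes
\begin{align*}
\Hom^\bullet(X,Y^\vee)&\cong\Hom^\bullet(X\odot Y,\omega),\\
\Hom^\bullet(X,Y)^*&\cong\Hom^\bullet(X^\vee,\cA Y),
\end{align*}
natural for chain maps. (As usual, different sign conventions for a total
complex give naturally isomorphic complexes.) The complexes $X$, $X\odot Y$
and $X^\vee$ all lie in $K^b(\cP)$. So $H^n$ of the first isomorphism is (b),
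and $H^0$ of the second is $\Hom(X,Y)^*\cong\Hom(X^\vee,\cA Y)$. Applying
the duality $\cD$ to the right side gives (c), because
$\cD(X^\vee)\cong X[n]$.
\end{proof}

\begin{thm}[{Yanagawa \cite[Theorem~3.10]{Y2}}]\label{main}
The functors $\cD\circ\cA\circ\cD\circ\cA\circ\cD\circ\cA$ and $\bT^{2n}$ on
$D^b(\Sq)$ are naturally isomorphic.
\end{thm}

\begin{proof}
By \eqref{values}, $\cA\omega\cong k\cong\cD\cA\omega$. Using
Lemma~\ref{key}, we get the following isomorphisms, natural in
$X,Y\in D^b(\Sq)$.
\begin{align*}
\Hom(\cA\cD\cA X,\,Y)
&\cong\Hom(\cA Y,\,\cD\cA X)&&\text{applying $\cA$}\\
&\cong\Hom(\cA(Y\odot X),\,\omega[n])&&\text{by (b) and (a)}\\
&\cong\Hom(k,\,(Y\odot X)[n])&&\text{applying $\cA$}\\
&\cong\Hom(Y\odot X,\,\omega)^*&&\text{by (c)}\\
&\cong\Hom(Y,\,(\cD X)[-n])^*&&\text{by (b)}\\
&\cong\Hom((\cD\cA\cD X)[-2n],\,Y)&&\text{by (c).}
\end{align*}
Yoneda's lemma gives $\cD\cA\cD\cong\bT^{2n}\cA\cD\cA$. Compose on the right
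with $\cA\cD\cA$, whose square is isomorphic to the identity.
\end{proof}

\section{Relation to Serre and Verdier Duality}
A {\it Serre functor} is an autoequivalence $\nu$ with natural isomorphisms
$\Hom(X,Y)^*\cong\Hom(Y,\nu X)$. Since $\cA\cD$ is inverse to $\cD\cA$,
Lemma~\ref{key}~(c) and Theorem~\ref{main} give the fractional Calabi-Yau
form of the relation.

\begin{cor}
The functor $\nu=\bT^n\cA\cD$ is a Serre functor of $D^b(\Sq)$, and
$\nu^3\cong\bT^n$.
\end{cor}

\begin{rem}
Replace $X$ by $\cA\cD\cA X$ in the first five lines of the display proving
Theorem~\ref{main}. They then say that $\bT^{-n}(\cD\cA)^2$ is also a Serre
functor. So the exponent $3$ arises from two expressions for one functor, in
which $\cD\cA$ occurs with the exponents $-1$ and $2$. In a similar spirit,
Krause \cite{K} uses an internal tensor product of strict polynomial functors
to express a Serre functor as the square of Koszul duality.
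\end{rem}

\begin{rem}
The individual parts of Lemma~\ref{key} are not claimed as new. Part (a) is
linear algebra. Part (b) is the tensor-Hom form of Verdier duality for
cellular sheaves; the corresponding description of $\cD$ as an internal Hom
is in \cite[\S4]{Y3}. Part (c) is Happel's duality for the derived Nakayama
functor \cite{H}, combined with the identification in \cite[\S3]{BF}. The
contribution of this note is the deduction of Theorem~\ref{main} from these
three facts, which to our knowledge has not appeared before. Our proof of (b)
uses complements in the Boolean lattice, and we do not recover the more
general periodicity theorem of \cite{BF}.
\end{rem}

\begin{thebibliography}{99}
\bibitem{BF} M. Brun and G. Fl{\o}ystad,
The Auslander-Reiten translate on monomial rings,
Adv. Math. {\bf 226} (2011), 952--991; arXiv:0802.2772.

\bibitem{H} D. Happel,
{\it Triangulated categories in the representation theory of finite
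dimensional algebras}, London Math. Soc. Lecture Note Ser. {\bf 119},
Cambridge University Press, 1988.

\bibitem{HI} M. Herschend and O. Iyama,
$n$-representation-finite algebras and twisted fractionally Calabi-Yau
algebras, Bull. London Math. Soc. {\bf 43} (2011), 449--466; arXiv:0908.3510.

\bibitem{K} H. Krause,
Koszul, Ringel and Serre duality for strict polynomial functors,
Compos. Math. {\bf 149} (2013), 996--1018; arXiv:1203.0311.

\bibitem{Mil} E. Miller,
The Alexander duality functors and local duality with monomial support,
J. Algebra {\bf 231} (2000), 180--234.

\bibitem{MY} J. Miyachi and A. Yekutieli,
Derived Picard groups of finite-dimensional hereditary algebras,
Compositio Math. {\bf 129} (2001), 341--368.

\bibitem{Rog} B. Rognerud,
The bounded derived categories of the Tamari lattices are fractionally
Calabi-Yau, Adv. Math. {\bf 389} (2021), 107885; arXiv:1807.08503.

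\bibitem{Ro} T. R\"omer,
Generalized Alexander duality and applications,
Osaka J. Math. {\bf 38} (2001), 469--485.

\bibitem{Y1} K. Yanagawa,
Alexander duality for Stanley-Reisner rings and squarefree
$\NN^n$-graded modules, J. Algebra {\bf 225} (2000), 630--645.

\bibitem{Y2} K. Yanagawa,
Derived category of squarefree modules and local cohomology with monomial
ideal support, J. Math. Soc. Japan {\bf 56} (2004), 289--308;
arXiv:math/0303110.

\bibitem{Y3} K. Yanagawa,
Dualizing complex of the incidence algebra of a finite regular cell complex,
Illinois J. Math. {\bf 49} (2005), 1221--1243; arXiv:math/0407383.
\end{thebibliography}
\end{document}
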